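\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{A Second Moment Proof of the Lower Bound\\ for Majority in Noisy Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Dutta and
Radhakrishnan (FOCS 08): $N$ randomly placed sensors that communicate
by noisy local broadcasts need $\Omega(N\log\log N)$ transmissions to
find the majority of their bits. The proof rests on one observation.
For a suitable transcript of the protocol, the likelihood ratios for
flipping the bits of two distant sensors are uncorrelated. A second
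moment calculation then shows that flipping one bit must move the
transcript by $\Omega(\log N)$ in relative entropy, on average. A
protocol with $dN$ transmissions achieves only $\exp(O(d))$.

The earlier proof decomposed the network into clusters and passed
through several intermediate models of protocols, decision trees and
sampling algorithms. Ours works with the given protocol throughout, and
quotes nothing beyond Pinsker's inequality and the basic properties of
entropy. It covers every transmission radius $R\le N^{-\beta}$ with
$\beta>0$, and applies unchanged to parity.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We describe a direct way to prove lower bounds for noisy computation,
by measuring how a record of the computation responds when a single
input bit is flipped. We first illustrate it on noisy decision trees,
and then apply it to wireless sensor networks.

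In such a network, $N$ sensors are scattered over a square, each holding
one bit. A sensor can broadcast only to those near it, and every
reception may be corrupted. Ying, Srikant and Dullerud~\cite{YSD}
showed that $O(N\log\log N)$ transmissions suffice to add up the bits,
even when the range is barely large enough to connect the network. A
matching lower bound was proved for parity by Dutta, Kanoria, Manjunath
and Radhakrishnan~\cite{DKMR}, and then for majority by Dutta and
Radhakrishnan~\cite{DR}. Our aim is a simpler proof of the latter
result. We use the model of those two papers.

\begin{definition}[Noisy network, protocol]
A network is an undirected graph on the processors $[N]=\{1,\ldots,N\}$.
We write $w\sim v$ if $w$ and $v$ are neighbors.
\begin{description}
\item[Noise:] An $\epsilon$-noisy copy of a bit differs from that bit
with probability $\epsilon$. When a processor transmits a bit, each of
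its neighbors receives an $\epsilon$-noisy copy. The errors are
independent over all receivers and all steps.
\item[Input:] On input $x\in\{0,1\}^N$, processor $v$ holds $x_v$.
\item[Protocol:] A protocol with $T$ transmissions consists of a fixed
sequence of speakers $v_1,\ldots,v_T$ and boolean functions
$g_1,\ldots,g_T$. In step $t$, processor $v_t$ applies $g_t$ to its
input bit and the bits it has received so far, and transmits the result.
The last bit transmitted is the answer.
\item[Error:] The protocol is a $\delta$-error protocol for $f$ if, on
every input $x$, the answer is $f(x)$ with probability at least
$1-\delta$.
\end{description}
\end{definition}

\begin{definition}[Random planar network]
The network $\cN(N,R)$ is obtained by giving the $N$ processors
independent uniform positions in $[0,1]^2$, and joining two of them
whenever their distance is at most $R$.
\end{definition}

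Let $|x|$ be the number of ones in $x$. The majority of $x$ is $1$ if
$|x|>N/2$, and $0$ otherwise. (The opposite rule for ties gives an
equivalent problem: complement the inputs and the answer.) We prove the
following statement. Its case $\beta=\frac13$ is the main theorem
of~\cite{DR}.

\begin{theorem}[Lower bound for majority]
\label{thm:main}
Fix $\beta>0$ and $\delta,\epsilon\in(0,\frac12)$, and let
$R\le N^{-\beta}$. With probability $1-o(1)$, the network $\cN(N,R)$ is
such that every $\delta$-error protocol for majority under
$\epsilon$-noise makes $\Omega(N\log\log N)$ transmissions.
\end{theorem}

\paragraph{Remarks:}
\begin{itemize}
\item All we use about majority is that it takes one value when
$|x|=\lfloor N/2\rfloor$ and the other when $|x|=\lfloor N/2\rfloor+1$.
So the same proof gives the lower bound for parity of~\cite{DKMR}.
\item All we use about the network is that at most $N^{2-\Omega(1)}$
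pairs of processors have a common neighbor. The bound holds for every
graph with this property.
\end{itemize}

\subsection{Related work}

When every processor hears every other, Gallager~\cite{Gallager} showed
how to collect the whole input with $O(N\log\log N)$ transmissions, and
Goyal, Kindler and Saks~\cite{GKS} proved that this is optimal. In that
setting majority needs only $O(N)$ transmissions, by a protocol of
Kushilevitz and Mansour~\cite{KuM}, so the limited range is essential in
Theorem~\ref{thm:main}. The function matters too: Kanoria and
Manjunath~\cite{KaM} compute OR on random planar networks with $O(N)$
transmissions.

The only earlier proof of the majority bound that we know is the one
in~\cite{DR}. Its first half relies on the arguments of~\cite{DKMR}.
These cut the network into clusters separated by buffer zones, convert
the protocol into a semi-noisy protocol, then into a noisy-copy protocol,
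and then into a decision tree, and invoke the decision tree lower bound
of~\cite{GKS}. The second half assigns an uncertainty to each variable of
the tree by a recursion, uses these numbers to simulate the tree by an
algorithm that samples its input, and finally compares the distributions
of the sample on the two middle layers of the cube.

For noisy decision trees, the $\Omega(N\log N)$ bound for majority is
due to Feige, Raghavan, Peleg and Upfal~\cite{FRPU}. Gu, Li and
Xu~\cite{GLX25,GLX26} have recently refined their method, which reveals
selected input bits to the algorithm for free. The general bound
of~\cite{GLX26} uses sensitive edges of the cube whose endpoints both
lie on many such edges. We use the same feature of majority.

\subsection{Techniques}

Let $x^u$ denote $x$ with bit $u$ flipped, and let $x^{uv}=(x^u)^v$. We
attach to the protocol a transcript of $2T$ bits, whose distribution on
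input $x$ is $P_x$. Writing $D$ for relative entropy, the argument has
three steps.
\begin{enumerate}
\item If $u$ and $v$ are far apart, then $P_{x^u}P_{x^v}=P_xP_{x^{uv}}$.
This makes the ratios $P_{x^u}/P_x$ and $P_{x^v}/P_x$ uncorrelated. An
average of many such ratios is close to $1$ unless they have heavy tails.
So, if the protocol distinguishes $x$ from a constant fraction of the
inputs $x^u$, then $\KL{P_{x^u}}{P_x}$ is $\Omega(\log N)$ on average
over them.
\item The transcript is short, so it carries little information about
the noise. It follows that the relative entropy in the \emph{opposite}
direction, $\KL{P_x}{P_{x^u}}$, is $\exp(O(T/N))$ on average over the
processors $u$ that seldom transmit.
\item Between the two middle layers of the cube, the direction can be
reversed by counting each edge from its other end. Hence
$\exp(O(T/N))\ge\Omega(\log N)$.
\end{enumerate}

Step 2 is a version of the argument of Goyal, Kindler and
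Saks~\cite{GKS}. The idea of splitting a transmission into a noiseless
announcement and a noisy copy of the input bit is theirs, as is the use
of relative entropy between neighboring inputs. We prove what we need
directly, for the whole network at once. The calculation combines
Pinsker's inequality with independence as in~\cite{IMR}; related
estimates are used in distributed estimation~\cite{BHO,ACST}. The
identity in Step 1 is the cut-and-paste property of communication
protocols (see~\cite{BJKS}), and truncating likelihood ratios before
taking second moments is a standard device in hypothesis testing
(see~\cite{IS}). Our contribution is the observation that Steps 1 and 3
finish the proof, with no need for clusters, decision trees or sampling.

\section{The lower bound for noisy decision trees revisited}
\label{sec:trees}

Steps 1 and 3 do not depend on the model of computation. We state them
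here as two lemmas and illustrate them on noisy decision trees. Only the
two lemmas are used later. Logarithms are natural, and
$\KL{P}{Q}=\sum_\tau P(\tau)\ln\frac{P(\tau)}{Q(\tau)}\ge0$.

\begin{definition}[Family, separated pair]
A \emph{family} is a collection $(P_x)_{x\in\{0,1\}^N}$ of probability
distributions, all with the same finite support. A pair
$(u,v)\in[N]^2$ is \emph{separated} if $u\ne v$ and
\[ P_{x^u}(\tau)\,P_{x^v}(\tau)=P_x(\tau)\,P_{x^{uv}}(\tau)
   \qquad\mbox{for all $x$ and $\tau$.} \]
\end{definition}

\begin{lemma}[Second moment]
\label{lm:second-moment}
Fix a family, an input $x$, a nonempty set $S\subseteq[N]$, and numbers
$\gamma,\rho>0$. Suppose that all but at most $\rho|S|^2$ pairs in
$S\times S$ are separated, and that some event $A$ satisfies
$P_x(A)-P_{x^u}(A)\ge\gamma$ for all $u\in S$. Then
\[ \frac1{|S|}\sum_{u\in S}\KL{P_{x^u}}{P_x}
   \;\ge\;\frac{\gamma^2}{4}\ln\frac{\gamma^2}{2\rho}. \]
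\end{lemma}

\begin{lemma}[Reversal]
\label{lm:reversal}
Fix a family and a set $U\subseteq[N]$. Suppose that
$\sum_{u\in U}\KL{P_y}{P_{y^u}}\le C$ for every input $y$. Then some $x$
with $|x|=\lfloor N/2\rfloor$ satisfies
\[ \sum_{u\in U:\;x_u=0}\KL{P_{x^u}}{P_x}\le C. \]
\end{lemma}

For the illustration, take a decision tree of depth $T$ in which each
query returns a fresh $\epsilon$-noisy copy of an input bit. Suppose it
computes majority with error at most $\delta$ on every input, and let
$P_x$ be the distribution of the leaf reached. The probability of a leaf
is a product with one factor for each variable, so all pairs $u\ne v$
are separated. By the chain rule, $\KL{P_y}{P_{y^u}}$ is
$\kappa=(1-2\epsilon)\ln\frac{1-\epsilon}{\epsilon}$ times the expected
number of queries to $u$ on input $y$. Thus Lemma~\ref{lm:reversal}
applies with $U=[N]$ and $C=\kappa T$, and yields an input $x$. Apply
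Lemma~\ref{lm:second-moment} to the set $S$ of zeros of $x$, with
$\rho=2/N$, $\gamma=1-2\delta$, and $A$ the set of leaves labelled $0$.
We get $2\kappa T/N\ge\frac{\gamma^2}4\ln\frac{\gamma^2N}4$, which is the
bound $T=\Omega(N\log N)$ of~\cite{FRPU}.

We turn to the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:second-moment}]
Let $K$ be the average to be bounded, and let $B=\gamma^2/(2\rho)$. We
may assume $B>1$, since $K\ge0$. Expectations are taken under $P_x$. Put
\[ L_u=\frac{P_{x^u}}{P_x},\qquad L'_u=\min\{L_u,B\},\qquad
   Z=\frac1{|S|}\sum_{u\in S}L'_u. \]
Note that $\E[L_u]=1$.

\emph{First moment.} The function $\phi(z)=z\ln z-z+1$ is nonnegative
and convex, and $\phi'(B)=\ln B$. Hence
$\phi(z)\ge\max\{z-B,0\}\ln B$, and so
\[ \KL{P_{x^u}}{P_x}=\E[\phi(L_u)]\ge\E[L_u-L'_u]\,\ln B. \]
Averaging over $u\in S$ gives $\E[Z]\ge1-K/\ln B$.

\emph{Second moment.} If $(u,v)$ is separated, then
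$\E[L'_uL'_v]\le\E[L_uL_v]=\sum_\tau P_{x^{uv}}(\tau)=1$. For any other
pair, $\E[L'_uL'_v]\le B\E[L_v]=B$. Hence
$\E[Z^2]\le1+\rho B=1+\gamma^2/2$.

Finally, $\E[(1-L'_u)\mathbf 1_A]\ge P_x(A)-P_{x^u}(A)\ge\gamma$ for
every $u\in S$, so $\E[(1-Z)\mathbf 1_A]\ge\gamma$. By the
Cauchy--Schwarz inequality,
\[ \gamma^2\le\E[(1-Z)^2]=1-2\E[Z]+\E[Z^2]
   \le\frac{2K}{\ln B}+\frac{\gamma^2}2. \]
Thus $K\ge\frac{\gamma^2}4\ln B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:reversal}]
Let $k=\lfloor N/2\rfloor$. Substituting $y=x^u$, we have
\[ \sum_{|x|=k}\;\sum_{u\in U:\;x_u=0}\KL{P_{x^u}}{P_x}
   =\sum_{|y|=k+1}\;\sum_{u\in U:\;y_u=1}\KL{P_y}{P_{y^u}}
   \le\binom N{k+1}C\le\binom NkC. \]
So one of the $\binom Nk$ inner sums on the left is at most $C$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

Fix a network and a protocol with $T$ transmissions. To apply the two
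lemmas we need something to play the role of the leaf of a decision tree.
We record, at each step, how the transmitted bit depends on the speaker's
own input.

\begin{definition}[Transcript]
In step $t$, substitute into $g_t$ the bits that $v_t$ has received. What
remains is a function of one bit, the input of $v_t$. Write this function
as $z\mapsto a_t\oplus b_tz$, with $a_t,b_t\in\{0,1\}$. The
\emph{transcript} is $\Pi=(a_1,b_1,\ldots,a_T,b_T)$, and $P_x$ is its
distribution on input $x$.
\end{definition}

Thus $(a_t,b_t)$ is determined by the received bits alone, and the bit
transmitted in step $t$ is $a_t\oplus b_tx_{v_t}$. The next lemma is all
we need to know about protocols.

\begin{lemma}
\label{lm:transcript}
The distributions $P_x$ form a family with the following properties.
\begin{enumerate}
\item[(a)] If $u\ne v$ have no common neighbor, then $(u,v)$ is
separated.
\item[(b)] If each processor in a set $U$ transmits at most $d$ times,
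then for every input $x$,
\[ \sum_{v\in U}\KL{P_x}{P_{x^v}}\le\epsilon^{-3d}\,T. \]
\end{enumerate}
\end{lemma}

\paragraph{Preliminaries.}
We use two textbook facts~\cite{CT} about random variables with finitely
many values. Here $H$ is entropy and $I$ is mutual information. First,
if $h$ takes values in $[0,M]$, then
\begin{equation}
\label{eq:pinsker}
\E\Big[\big(\E[h(Y)\mid\Pi]-\E[h(Y)]\big)^2\Big]
   \le\tfrac12M^2\,I(Y;\Pi).
\end{equation}
Indeed, let $\mu$ be the law of $Y$ and $\mu_\tau$ its law given
$\Pi=\tau$. The means of $h$ under these laws differ by at most $M$ times
their total variation distance. By Pinsker's inequality, the square of
that distance is at most $\frac12\KL{\mu_\tau}{\mu}$, and the average of
$\KL{\mu_\tau}{\mu}$ over $\tau$ is $I(Y;\Pi)$. Second, if
$Y_1,\ldots,Y_m$ are independent, then
\begin{equation}
\label{eq:superadditive}
\sum_jI(Y_j;\Pi)\le I(Y_1,\ldots,Y_m;\Pi)\le H(\Pi).
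\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:transcript}]
We draw the noise in advance. For each step $t$ and each $w\sim v_t$, let
$y^0_{w,t}$ be an $\epsilon$-noisy copy of $0$ and let $y^1_{w,t}$ be an
$\epsilon$-noisy copy of $x_{v_t}$, all independent. In step $t$, deliver
to $w$ the bit
\begin{equation}
\label{eq:deliver}
a_t\oplus y^{b_t}_{w,t}.
\end{equation}
The pair $(a_t,b_t)$ depends only on the copies drawn for earlier steps.
So, given the past, the bits~(\ref{eq:deliver}) are independent
$\epsilon$-noisy copies of $a_t\oplus b_tx_{v_t}$, exactly as the model
requires. Now $\Pi$ is a function of the copies, and this function does
not depend on $x$. Every outcome of the copies is possible on every
input, so all the $P_x$ have the same support.

For $w\sim v$, let $Y_{wv}=(y^0_{w,t},y^1_{w,t})_{t:\,v_t=v}$ list the
copies drawn for $w$ at the steps where $v$ speaks, and let
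$Y_w=(Y_{wv})_{v\sim w}$. On any fixed input the lists $Y_{wv}$ are
independent, and the law of $Y_{wv}$ depends on the input only through
$x_v$.

Fix $\tau\in\{0,1\}^{2T}$. From $\tau$ and $Y_w$ we can work out,
by~(\ref{eq:deliver}), the bits $w$ would receive if the transcript were
$\tau$, and hence the pair it would produce at each of its turns. Let
$C_w(\tau)$ be the set of values of $Y_w$ for which all these pairs agree
with $\tau$. This set does not depend on $x$. If $\Pi=\tau$, then
$Y_w\in C_w(\tau)$ for all $w$. Conversely, suppose $Y_w\in C_w(\tau)$
for all $w$. If $\Pi$ agrees with $\tau$ before step $t$, then $v_t$ has
received just the bits we worked out, so they agree in step $t$ as well.
By induction, $\Pi=\tau$. Therefore
\begin{equation}
\label{eq:product}
P_x(\tau)=\prod_{w}\Pr\nolimits_x[Y_w\in C_w(\tau)],
\end{equation}
and the factor for $w$ depends only on the inputs of the neighbors of
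$w$.

\smallskip
\emph{Part (a).} Each factor in~(\ref{eq:product}) depends on at most one
of $x_u$ and $x_v$. So the identity $P_{x^u}P_{x^v}=P_xP_{x^{uv}}$ holds
factor by factor.

\smallskip
\emph{Part (b).} Expectations and mutual informations refer to the fixed
input $x$. Let $v\in U$ and $w\sim v$, and put
\[ h_{wv}(y)=\frac{\Pr_{x^v}[Y_{wv}=y]}{\Pr_x[Y_{wv}=y]}. \]
Then $\E[h_{wv}(Y_{wv})]=1$. Also
$\epsilon^d\le h_{wv}\le\epsilon^{-d}$, since $Y_{wv}$ contains at most
$d$ copies of $x_v$. For $\tau$ in the support, flipping $x_v$ multiplies
the factor for $w$ in~(\ref{eq:product}) by
\[ L_{wv}(\tau)=\E[h_{wv}(Y_{wv})\mid Y_w\in C_w(\tau)]
              =\E[h_{wv}(Y_{wv})\mid\Pi=\tau]. \]
The second equality holds because the other conditions that make up the
event $\Pi=\tau$ are independent of $Y_w$. Thus the random variable
$L_{wv}=L_{wv}(\Pi)$ has mean $1$ and is at least $\epsilon^d$. Using
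$\ln\frac1z\le\frac1z-1=(1-z)+\frac{(z-1)^2}z$ and
then~(\ref{eq:pinsker}), we obtain
\[ \E\Big[\ln\frac1{L_{wv}}\Big]
   \le\epsilon^{-d}\E[(L_{wv}-1)^2]
   \le\tfrac12\epsilon^{-3d}\,I(Y_{wv};\Pi). \]
Since $P_{x^v}/P_x=\prod_{w\sim v}L_{wv}$, summing and
applying~(\ref{eq:superadditive}) gives
\[ \sum_{v\in U}\KL{P_x}{P_{x^v}}
   =\sum_{v\in U}\sum_{w\sim v}\E\Big[\ln\frac1{L_{wv}}\Big]
   \le\tfrac12\epsilon^{-3d}H(\Pi)\le\epsilon^{-3d}\,T, \]
because $\Pi$ consists of $2T$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\beta\le\frac12$ and $N\ge20$. Call an ordered pair of
processors (possibly equal) \emph{close} if their distance is at most
$2R$. The expected number of close pairs is at most
$N+4\pi R^2N^2\le14N^{2-2\beta}$. By Markov's inequality, with
probability at least $1-14N^{-\beta}$ there are at most $N^{2-\beta}$ of
them. Fix such a placement, and any $\delta$-error protocol for majority
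on it, with $T$ transmissions. Two processors that are not close are
distinct and have no common neighbor, so they form a separated pair by
Lemma~\ref{lm:transcript}(a).

Let $d=4T/N$, and let $U$ consist of the processors other than $v_T$ that
transmit at most $d$ times. At most $N/4+1$ processors lie outside $U$.
By Lemmas~\ref{lm:transcript}(b) and~\ref{lm:reversal}, there is an input
$x$ with $|x|=\lfloor N/2\rfloor$ such that
\[ \sum_{u\in S}\KL{P_{x^u}}{P_x}\le\epsilon^{-3d}\,T,
   \qquad\mbox{where } S=\{u\in U:x_u=0\}. \]
Note that $|S|\ge N/2-N/4-1\ge N/5$.

Let $A$ be the set of transcripts with $a_T\oplus b_Tx_{v_T}=0$. Since
$v_T\notin S$, this is the event that the answer is $0$, both on input
$x$ and on each input $x^u$ with $u\in S$. The majority of $x$ is $0$
and that of $x^u$ is $1$, so $P_x(A)-P_{x^u}(A)\ge1-2\delta$. Now
Lemma~\ref{lm:second-moment}, with $\gamma=1-2\delta$ and
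$\rho=25N^{-\beta}$, gives
\[ \frac{\gamma^2}4\ln\frac{\gamma^2N^\beta}{50}
   \;\le\;\frac{\epsilon^{-3d}\,T}{N/5}
   \;=\;\frac54\,d\,\epsilon^{-3d}\;\le\;\epsilon^{-4d}, \]
where the last step uses $\frac54d\le2^d\le\epsilon^{-d}$. Taking
logarithms and recalling that $d=4T/N$, we conclude that for large $N$,
\[ T\;\ge\;\frac{N\,(\ln\ln N-O(1))}{16\ln(1/\epsilon)}, \]
where the $O(1)$ term depends only on $\beta$ and $\delta$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We derived the $\Omega(N\log\log N)$ lower bound for majority, and with
it the bound for parity, from a product formula for transcripts, an
entropy estimate and a second moment calculation. The sampling theorem
of~\cite{DR} is of independent interest; our argument bypasses it and
does not reprove it.

The proof also shows why the bounds for decision trees and for networks
differ. In both models, computing majority forces a relative entropy of
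$\Omega(\log N)$ per input bit. A noisy decision tree with $d$ queries per
bit gains only $O(d)$, so it needs $d=\Omega(\log N)$. In a network each
transmission has many listeners, and the corresponding limit for $d$
transmissions per processor is $\exp(O(d))$, which gives
$d=\Omega(\log\log N)$.

\end{document}
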